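\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{fact}{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\tS}{\tilde\Sigma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title[Real flag manifolds and height functions]
{A short proof of the intersection theorem for two real flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ikawa, Iriyeh, Okuda, Sakai and Tasaki determined when two real flag manifolds in a complex flag manifold have discrete intersection, and showed that the intersection is then a Weyl group orbit. We give a short proof by maximizing a linear function on the adjoint orbit. It uses only textbook facts about compact Lie algebras and has no case distinctions. It applies to any two involutions of a compact semisimple Lie algebra, commuting or not. We also answer a question of Baba, Ikawa and Ohno on the linear span of the intersection.
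\end{abstract}

\maketitle

\section{The theorem}

Let $G$ be a compact connected semisimple Lie group, and fix an $\Ad(G)$-invariant inner product on its Lie algebra $\fg$. Let $\theta_0,\theta_1$ be involutive automorphisms of $\fg$, with $(-1)$-eigenspaces $\fp_0,\fp_1$. Let $\fa$ be a maximal abelian subspace of $\fp_0\cap\fp_1$, and let $x_0\in\fa$. As in \cite[\S2]{IIOST}, we assume that $x_0$ has a nonzero component in every simple ideal of $\fg$. The complex flag manifold and its two real flag manifolds are
\[
M=\Ad(G)x_0,\qquad L_j=M\cap\fp_j\quad(j=0,1).
\]
For $H\in\fa$ put $\fq_H=\fp_0\cap\Ad(\exp H)\fp_1$. Then $\fa\subset\fq_H$ and
\begin{equation}\label{eq:int}
L_0\cap\Ad(\exp H)L_1=M\cap\fq_H .
\end{equation}
A subset of $M$ is \emph{antipodal} if, for any two of its points $x,y$, the identity component of the center of the stabilizer $G_x$ fixes $y$.

The automorphism $\sigma=\theta_0\theta_1$ fixes $\fa$ pointwise, so it commutes with $\ad\fa$. With respect to the Killing form, which is definite, $\sigma$ is orthogonal and the elements of $\ad\fa$ are skew. Hence $\fg^{\mathbb C}$ is the direct sum of the joint eigenspaces
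\[
\fg(\alpha,\epsilon)=\{Z\in\fg^{\mathbb C}:\ \sigma Z=\epsilon Z,\ \ [X,Z]=i\ip{\alpha}{X}Z\ \text{ for all }X\in\fa\},
\]
where $\alpha\in\fa$ and $|\epsilon|=1$. Call $(\alpha,\epsilon)$ a \emph{root pair} if $\alpha\ne0$ and $\fg(\alpha,\epsilon)\neq0$. Let $\tS$ be the set of all $\alpha$ occurring in root pairs, that is, the set of nonzero weights of $\fa$ on $\fg^{\mathbb C}$. Call $H\in\fa$ \emph{regular} if
\[
e^{2i\ip{\alpha}{H}}\ne\epsilon\qquad\text{for every root pair }(\alpha,\epsilon).
\]

For a set $\Phi$ of nonzero vectors, $W(\Phi)$ is the group generated by the reflections $s_\alpha x=x-2\ip{\alpha}{x}\alpha/|\alpha|^2$ with $\alpha\in\Phi$. Let $\ft\supset\fa$ be any maximal abelian subalgebra of $\fg$, with roots $\Delta\subset\ft$. Let $\fa_j\supset\fa$ be any maximal abelian subspace of $\fp_j$, with restricted roots $R_j\subset\fa_j$.

\begin{theorem}\label{thm}
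\textup{(A)} The set $M\cap\fa$ is finite and antipodal, it spans $\fa$, and
\[
M\cap\fa=W(\tS)x_0=W(R_j)x_0\cap\fa=W(\Delta)x_0\cap\fa\qquad(j=0,1).
\]
\textup{(B)} For $H\in\fa$ the following are equivalent:
\begin{enumerate}
\item[(i)] $H$ is regular;
\item[(ii)] $\fq_H=\fa$;
\item[(iii)] $L_0\cap\Ad(\exp H)L_1=M\cap\fa$;
\item[(iv)] $L_0\cap\Ad(\exp H)L_1$ is discrete.
\end{enumerate}
\end{theorem}

If $\theta_0$ and $\theta_1$ commute, then $\sigma^2=1$ and $\epsilon=\pm1$. The triad $(\tS,\Sigma,W)$ of \cite{IIOST} is then given by
\[
\Sigma=\{\alpha\ne0:\fg(\alpha,1)\ne0\},\qquad W=\{\alpha\ne0:\fg(\alpha,-1)\ne0\}.
\]
Our regularity condition becomes $\ip{\lambda}{H}\notin\pi\mathbb Z$ for $\lambda\in\Sigma$ and $\ip{\alpha}{H}\notin\frac\pi2+\pi\mathbb Z$ for $\alpha\in W$, which is the definition used there. So Theorem~\ref{thm} contains the main theorem of \cite{IIOST}, namely Theorem~1.1 together with its detailed forms, Theorems~4.4 and~4.9.

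\section{Earlier proofs, and what is new}

For Hermitian symmetric spaces of compact type, Tanaka and Tasaki \cite{TT} proved that a transversal intersection of two real forms is antipodal. Ikawa, Tanaka and Tasaki \cite{ITT} obtained the regularity criterion and the description as a Weyl group orbit. For general flag manifolds we know of two proofs.

\emph{Ikawa, Iriyeh, Okuda, Sakai and Tasaki} \cite{IIOST} assume that the involutions commute, and treat congruent and non-congruent real forms separately. When $H$ is not regular, they construct a circle in the intersection. For this they need a point of $M\cap\fa$ that is not orthogonal to a given root. In the non-congruent case they find it by decomposing $(\fg,\theta_0,\theta_1)$ into irreducible factors, going through Matsuki's list of such factors \cite{M2}, and changing an involution with the help of Ikawa's classification of symmetric triads \cite{Ik}. A separate argument, using compatible positive systems from \cite{OS}, gives $M\cap\fa=W(\tS)x_0$.

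\emph{Baba, Ikawa and Ohno} \cite[Theorem~2.5]{BIO} recently removed the commutativity assumption, for simple $G$. They deduce that $W(\tS)x_0$ spans $\fa$ from the theorems that $\tS$ is a root system \cite{M1} and is irreducible \cite{Ik}. They then use Hermann's decomposition $G=K_0AK_1$ to pass to a canonical representative \cite{BI} of the pair of involutions, and work with Ohno's root space bases \cite{Oh}.

The contribution of this note is a simpler proof. Its new step is Lemma~\ref{lem:height}:
\begin{quote}
\emph{for each $y\in\fa$, the maximum of $\ip{y}{\cdot}$ over all of $M$ is attained on $W(\tS)x_0$.}
\end{quote}
This settles both difficult points at once. Since $M$ lies in a sphere, it gives $M\cap\fa=W(\tS)x_0$. Since $M$ spans $\fg$, it shows that $W(\tS)x_0$ spans $\fa$. We therefore need no classification, no reduction to irreducible factors, no canonical form and no decomposition $G=K_0AK_1$. We do not use that $\tS$ is irreducible, or even that it is a root system. Corollary~\ref{cor}, which answers a question in \cite{BIO}, is a by-product.

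Several ingredients are borrowed, and we prove them in the form we need. The circle in Lemma~\ref{lem:circle} is the standard $\mathfrak{su}(2)$ rotation, which is also used in \cite{IIOST}. Extremizing a linear function on an adjoint orbit is Hunt's method \cite{Hu}, and Lemma~\ref{lem:height} is a version for two involutions of the easy inclusion in Kostant's convexity theorem \cite{Ko}. The observation that $M$ spans $\fg$ appears in \cite[Proposition~2.1]{BIO}.

Apart from the root decomposition of $\fg$ with respect to $\ft$ and its decomposition into simple ideals, the proof quotes one textbook result. It involves no involutions and is also used in \cite{IIOST}.

\begin{fact}[{\cite[Chapter~VII, Proposition~2.2 and Theorem~2.22]{He}}]
For $x_0\in\ft$, the set $\Ad(G)x_0\cap\ft$ is the finite orbit $W(\Delta)x_0$. It has exactly one point in each closed Weyl chamber of $\ft$.
\end{fact}

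\section{The proof}

The space $\Ad(\exp H)\fp_1$ is the $(-1)$-eigenspace of $e^{\ad H}\theta_1e^{-\ad H}=\theta_1e^{-2\ad H}$. Therefore
\begin{equation}\label{eq:q}
\fq_H=\{Y\in\fp_0:\sigma_HY=Y\},\qquad\text{where }\sigma_H=\sigma e^{-2\ad H}.
\end{equation}
The operator $\sigma_H$ acts on $\fg(\alpha,\epsilon)$ as the scalar $\epsilon e^{-2i\ip{\alpha}{H}}$. An element of $\fp_0\cap\fg(0,1)$ lies in $\fp_0\cap\fp_1$ and commutes with $\fa$, so the maximality of $\fa$ gives
\begin{equation}\label{eq:a}
\fp_0\cap\fg(0,1)=\fa .
\end{equation}

\begin{lemma}\label{lem:circle}
Let $(\alpha,\epsilon)$ be a root pair and let $x\in M\cap\fa$. Then $s_\alpha x\in M\cap\fa$. If moreover $\ip{\alpha}{x}\neq0$ and $e^{2i\ip{\alpha}{H}}=\epsilon$, then $M\cap\fq_H$ contains a circle.
\end{lemma}

\begin{proof}
Complex conjugation maps $\fg(\alpha,\epsilon)$ onto $\fg(-\alpha,\epsilon^{-1})$. So does $\theta_0$, because $\theta_0=-1$ on $\fa$ and $\sigma\theta_0=\theta_0\sigma^{-1}$. Thus $Z\mapsto\theta_0\bar Z$ is a conjugate-linear involution of $\fg(\alpha,\epsilon)$, and so it fixes some $Z\ne0$. Write $Z=S-iT$ with $S,T\in\fg$. Then $\theta_0S=S$, $\theta_0T=-T$, and
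\[
[X,S]=\ip{\alpha}{X}T,\qquad [X,T]=-\ip{\alpha}{X}S\qquad(X\in\fa).
\]
In particular $S\ne0$, and we scale $Z$ by a real number so that $|S|=1/|\alpha|$.

The vector $\nu=[S,T]=\frac1{2i}[Z,\bar Z]$ lies in $\fp_0\cap\fg(0,1)=\fa$. For $X\in\fa$ we have $\ip{\nu}{X}=\ip{S}{[T,X]}=\ip{\alpha}{X}|S|^2$, so $\nu=\alpha/|\alpha|^2$. Hence $\ad S$ sends $T$ to $\nu$, sends $\nu$ to $-T$, and kills $x-\ip{\alpha}{x}\nu$. It follows that
\[
\Ad(\exp tS)x=x+\ip{\alpha}{x}\bigl((\cos t-1)\,\nu-(\sin t)\,T\bigr).
\]
This curve lies in $M$, and at $t=\pi$ it equals $s_\alpha x$. It is a circle if $\ip{\alpha}{x}\ne0$.

If $e^{2i\ip{\alpha}{H}}=\epsilon$, the real operator $\sigma_H$ fixes $Z$, and hence fixes $T$. Then $T\in\fq_H$ by \eqref{eq:q}, so the curve lies in $\fq_H$.
\end{proof}

By Lemma~\ref{lem:circle}, $W(\tS)x_0\subset M\cap\fa$. Both sets are finite, by the Fact.

\begin{lemma}\label{lem:height}
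For every $y\in\fa$, the maximum of $\ip{y}{\cdot}$ on $M$ is attained at a point of $W(\tS)x_0$.
\end{lemma}

\begin{proof}
We use twice the following consequence of the formula for a reflection:
\begin{equation}\label{eq:refl}
\ip{u}{z}\ge\ip{u}{s_\beta z}\quad\Longleftrightarrow\quad\ip{\beta}{u}\ip{\beta}{z}\ge0 .
\end{equation}

Let $x$ maximize $\ip{y}{\cdot}$ on $W(\tS)x_0$. By \eqref{eq:refl}, $\ip{\beta}{x}\ip{\beta}{y}\ge0$ for all $\beta\in\tS$. The same holds for all $\beta\in\Delta$, since $x,y\in\fa$ and the orthogonal projection of $\Delta$ to $\fa$ lies in $\tS\cup\{0\}$. Choose an open Weyl chamber $C\subset\ft$ with $x+y\in\overline C$. For each $\beta\in\Delta$ that is positive on $C$, the numbers $\ip{\beta}{x}$ and $\ip{\beta}{y}$ have nonnegative sum and nonnegative product. So both are nonnegative, and $x,y\in\overline C$.

Now let $u\in C$, and let $z$ maximize $\ip{u}{\cdot}$ on the compact set $M$. Differentiating gives $0=\ip{[Y,z]}{u}=\ip{Y}{[z,u]}$ for all $Y\in\fg$. Thus $z$ lies in the centralizer of $u$, which is $\ft$. By the Fact, $s_\beta z\in M$ for all $\beta\in\Delta$, so \eqref{eq:refl} gives $z\in\overline C$. By the Fact again, $z=x$. Hence $\ip{u}{m}\le\ip{u}{x}$ for all $m\in M$ and all $u\in C$. Let $u$ tend to $y$.
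\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
(A) Let $y\in M\cap\fa$. Since $M$ lies in a sphere centered at $0$, the only maximum point of $\ip{y}{\cdot}$ on $M$ is $y$ itself. So $y\in W(\tS)x_0$ by Lemma~\ref{lem:height}. This proves $M\cap\fa=W(\tS)x_0$.

Applied to $(\theta_j,\theta_j,\fa_j)$ in place of $(\theta_0,\theta_1,\fa)$, this equality reads $M\cap\fa_j=W(R_j)x_0$. The Fact gives $M\cap\ft=W(\Delta)x_0$. Intersecting with $\fa$ gives the other equalities.

Suppose that $y\in\fa$ is orthogonal to $M\cap\fa$. By Lemma~\ref{lem:height} for $y$ and for $-y$, it is orthogonal to $M$. The span of $M$ is an ideal containing $x_0$, so it is $\fg$ by our assumption on $x_0$. Hence $y=0$, and $M\cap\fa$ spans $\fa$.

If $x,y\in M\cap\fa$, then $\exp(\mathbb Ry)\subset G_x$, so the center of $G_x$ fixes $y$. Thus $M\cap\fa$ is antipodal.

(B) If $H$ is regular, the fixed space of $\sigma_H$ in $\fg^{\mathbb C}$ is $\fg(0,1)$. Then $\fq_H=\fa$ by \eqref{eq:q} and \eqref{eq:a}, so (i) implies (ii). By \eqref{eq:int}, (ii) implies (iii). Since $M\cap\fa$ is finite, (iii) implies (iv).

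If $H$ is not regular, take a root pair with $e^{2i\ip{\alpha}{H}}=\epsilon$. Since $M\cap\fa$ spans $\fa$, it contains a point $x$ with $\ip{\alpha}{x}\ne0$. By Lemma~\ref{lem:circle} the intersection \eqref{eq:int} contains a circle, so it is not discrete. Thus (iv) implies (i).
\end{proof}

\section{Complements}

\begin{remark}
The conditions in (B) are also equivalent to transversality. The real forms $L_0$ and $\Ad(\exp H)L_1$ have half the dimension of $M$, so a transversal intersection is discrete. Conversely, assume (ii), and let $x$ be an intersection point. Then $x\in\fa$, and a vector tangent to both real forms at $x$ lies in $[\fg,x]\cap\fa$. This space is zero, because $\ip{[Y,x]}{X}=\ip{Y}{[x,X]}=0$ for $Y\in\fg$ and $X\in\fa$.
\end{remark}

Taking $H=0$ in (B) shows that $L_0\cap L_1$ is discrete if and only if $\fp_0\cap\fp_1$ is abelian. This is the criterion of \cite[Theorem~2.5]{BIO}. A footnote to that theorem leaves open whether $L_0\cap L_1$ always spans $\fp_0\cap\fp_1$. It does.

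\begin{corollary}\label{cor}
Whether or not it is discrete, $L_0\cap L_1$ spans $\fp_0\cap\fp_1$.
\end{corollary}

\begin{proof}
Let $y\in\fp_0\cap\fp_1$ be orthogonal to $L_0\cap L_1$, and let $x\in M\cap\fa$. Both involutions fix $U=[x,y]$, so the curve $\Ad(\exp tU)x$ stays in $L_0\cap L_1$. Its velocity $[U,x]$ at $t=0$ is therefore orthogonal to $y$, and
\[
|U|^2=\ip{U}{[x,y]}=\ip{[U,x]}{y}=0 .
\]
(A similar computation occurs in \cite[Lemma~4.1]{IIOST}.) Thus $y$ commutes with $M\cap\fa$, which spans $\fa$. By maximality, $y\in\fa$. But $y$ is orthogonal to $M\cap\fa$, so $y=0$.
\end{proof}

\end{document}
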